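\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}

\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[The normalized matching property of forests]{The normalized matching property of forests with an application to the forest ratios of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_s(G)$ be the number of spanning forests of a graph $G$ with $s$ components. We show that if $G$ is a simple connected graph on $n$ vertices and $1\leqslant s\leqslant n-1$, then
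$$\frac{F_{s+1}(G)}{F_s(G)}\geqslant \frac{F_{s+1}(K_n)}{F_s(K_n)},$$
and the inequality is strict unless $G=K_n$. This refines the theorem of Bencs and Csikv\'ari that $K_n$ minimizes the ratio of the number of forests to the number of spanning trees. We deduce it from a stronger result, also conjectured by them: the poset of forests of $K_n$ has the normalized matching property. Equivalently, the uniform random forest with $n$ labelled vertices and $m$ edges is stochastically increasing in $m$, which answers a question of Martin and Yeo.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ let $F_s(G)$ be the number of its spanning forests with exactly $s$ connected components. Then $T(G)=F_1(G)$ counts the spanning trees and $F(G)=\sum_sF_s(G)$ counts all spanning forests. R\'enyi \cite{Renyi} showed that $F(K_n)/T(K_n)$ tends to $\sqrt e$. Recently, Bencs and Csikv\'ari \cite[Theorem 1.2]{BC} proved that every simple connected graph $G\neq K_n$ on $n$ vertices satisfies
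\begin{equation}\label{eq:BC}
\frac{F(G)}{T(G)}>\frac{F(K_n)}{T(K_n)}.
\end{equation}

They also proposed three successively stronger statements. Let $\cF_{n,s}$ be the set of forests on the vertex set $[n]$ with $s$ components, and let $f_{n,s}=|\cF_{n,s}|$. A bipartite graph with classes $A$ and $B$ has the \emph{normalized matching property} if $|N(\cS)|/|B|\geqslant|\cS|/|A|$ for all $\cS\subseteq A$, where $N(\cS)$ is the set of neighbors of $\cS$.

\begin{Conj}[Bencs and Csikv\'ari {\cite[Section 5.6]{BC}}]\label{conj}
Let $1\leqslant s\leqslant n-1$, and let $G\neq K_n$ be a simple connected graph on $n$ vertices. Then
\begin{itemize}
\item[(a)] $F_{s+1}(G)/T(G)>F_{s+1}(K_n)/T(K_n)$;
\item[(b)] $F_{s+1}(G)/F_s(G)>F_{s+1}(K_n)/F_s(K_n)$;
\item[(c)] the bipartite graph of inclusions between $\cF_{n,s+1}$ and $\cF_{n,s}$ has the normalized matching property.
\end{itemize}
\end{Conj}

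The case $s=1$ of (a) and (b) is proved in \cite{BC} from a formula of Richman, Shokrieh and Wu \cite{RSW}. In this paper we prove all three parts for every $n$ and $s$. Let us call a function $\varphi:\cF_{n,s}\cup\cF_{n,s+1}\to\mathbb R$ \emph{decreasing} if $\varphi(F-e)\geqslant\varphi(F)$ whenever $F\in\cF_{n,s}$ and $e\in F$. Our main result is the following.

\begin{Th}\label{main}
Let $1\leqslant s\leqslant n-1$, and let $\varphi:\cF_{n,s}\cup\cF_{n,s+1}\to\mathbb R$ be decreasing. Then
$$\frac{1}{f_{n,s+1}}\sum_{F\in\cF_{n,s+1}}\varphi(F)\geqslant\frac{1}{f_{n,s}}\sum_{F\in\cF_{n,s}}\varphi(F),$$
with equality only if $\varphi$ is constant.
\end{Th}

For the indicator function of the forests of a graph this gives parts (a) and (b).

\begin{Th}\label{graphs}
Let $G\neq K_n$ be a simple connected graph on $n$ vertices. Then
$$\frac{T(G)}{T(K_n)}<\frac{F_2(G)}{F_2(K_n)}<\frac{F_3(G)}{F_3(K_n)}<\dots<\frac{F_n(G)}{F_n(K_n)}=1.$$
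\end{Th}

So \eqref{eq:BC} holds term by term. In particular, we obtain a new proof of \eqref{eq:BC} that needs no computer calculation.

Part (c) is also a known problem on random graphs. Let $\mathbf F(n,m)$ be a uniformly random forest on $[n]$ with $m$ edges. Let $\mathbf F_p(n)$ be the random graph $G(n,p)$ conditioned to be acyclic, also called the arboreal gas on $K_n$. Martin and Yeo \cite{MY} asked whether these two models are stochastically increasing in $m$ and in $p$. As a substitute they constructed, for a suitable range of parameters, a coupling that is monotone with high probability. For \emph{rooted} forests a monotone coupling is given by Pitman's coalescent \cite{Pitman}.

\begin{Th}\label{coupling}
Conjecture~\ref{conj}(c) is true. For every $n$ the random forests $\mathbf F(n,m)$ can be coupled so that
$$\mathbf F(n,0)\subset\mathbf F(n,1)\subset\dots\subset\mathbf F(n,n-1).$$
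Furthermore, $\mathbf F_p(n)$ is stochastically increasing in $p\in(0,1)$.
\end{Th}

Let $P(n,s)$ denote the statement of Theorem~\ref{main} for the pair $(n,s)$, including the case of equality. We prove it by induction on $s$. The induction is split into two theorems, one for forests with few components and one for forests with many components.

\begin{Th}\label{few}
Let $n\geqslant 2s$. If $s=1$, or if $s\geqslant2$ and $P(n,s-1)$ holds, then $P(n,s)$ holds.
\end{Th}

\begin{Th}\label{many}
Let $2\leqslant s<n\leqslant 2s$. If $P(N,s-1)$ holds for all $N\geqslant s$, then $P(n,s)$ holds.
\end{Th}

The two ranges meet at $n/2$ edges, where the random forest undergoes its phase transition \cite{LP}. The main ingredient of Theorem~\ref{few} is an inequality for forests with two components, Lemma~\ref{rooted}. It is proved by a recursion along the branches of a rooted tree. Recursions of this kind were used by Luczak and Winkler \cite{LW} to grow uniform $d$-ary trees at their leaves. We found our coefficients by adapting the explicit growth rule for binary trees, which is due to Caraceni and Stauffer \cite{CS} and was interpreted as a best-of-three game by Caraceni, Curien and Stephenson \cite{CCS}. For Theorem~\ref{many} we reveal the component of a fixed vertex edge by edge, in a continuous version of the exploration process studied in \cite{MY}. The only estimate needed there comes from Newton's inequalities.
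\bigskip

\noindent\textbf{Notation.} Forests are spanning and are identified with their edge sets. We write
$$R_{n,s}=\frac{f_{n,s+1}}{f_{n,s}},$$
so the inequality in $P(n,s)$ reads $\sum_{\cF_{n,s+1}}\varphi\geqslant R_{n,s}\sum_{\cF_{n,s}}\varphi$. For a forest $F$ on $n$ vertices, $\sigma(F)$ is the sum of the squares of the orders of its components, and $\delta(F)$ is the number of edges of $K_n$ that join two different components. Thus
\begin{equation}\label{eq:sigma}
\sigma(F)+2\delta(F)=n^2.
\end{equation}
Statements about forests on $[n]$ will be applied to other vertex sets of size $n$ without comment.
\bigskip

\noindent\textbf{Organization of the paper.} Section~\ref{two-sect} contains the inequality for forests with two components. Theorems~\ref{few} and \ref{many} are proved in Sections~\ref{few-sect} and \ref{many-sect}. We deduce Theorems~\ref{main}, \ref{graphs} and \ref{coupling} in Section~\ref{final-sect}, and close with two remarks in Section~\ref{remarks-sect}.

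\section{An inequality for forests with two components}\label{two-sect}

The constant functions $1$ and $-1$ are both decreasing. Hence a homogeneous linear inequality that holds for all decreasing functions is an equality for $\varphi=1$. We will use this to identify constants. The simplest such inequality comes from double counting.

\begin{Lemma}\label{double-counting}
If $\varphi$ is decreasing on $\cF_{n,s}\cup\cF_{n,s+1}$, then
$$\sum_{F\in\cF_{n,s+1}}\delta(F)\varphi(F)\geqslant(n-s)\sum_{F\in\cF_{n,s}}\varphi(F),$$
with equality if and only if $\varphi$ is constant.
\end{Lemma}

\begin{proof}
The difference of the two sides is
$$\sum_{F\in\cF_{n,s}}\sum_{e\in F}\bigl(\varphi(F-e)-\varphi(F)\bigr)\geqslant 0.$$
Suppose that every term vanishes. The members of $\cF_{n,s}$ are the bases of a truncation of the graphic matroid, so any two of them are connected by a sequence of single edge exchanges. Hence $\varphi$ is constant on $\cF_{n,s}$. Every member of $\cF_{n,s+1}$ has the form $F-e$, so $\varphi$ is constant.
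\end{proof}

Fix a vertex $o\in[n]$, the \emph{root}. For $F\in\cF_{n,2}$ let $b(F)$ be the order of the component containing $o$, so that $\delta(F)=b(F)(n-b(F))$.

\begin{Lemma}\label{rooted}
Let $n\geqslant 1$, and let $\varphi$ be decreasing on $\cF_{n,1}\cup\cF_{n,2}$. Then
\begin{align}
\sum_{F\in\cF_{n,2}}b(F)^2\varphi(F)&\geqslant\binom n2\sum_{T\in\cF_{n,1}}\varphi(T),\label{eq:b2}\\
\sum_{F\in\cF_{n,2}}n\,b(F)\varphi(F)&\geqslant\frac{n^2+n-2}{2}\sum_{T\in\cF_{n,1}}\varphi(T).\label{eq:b1}
\end{align}
\end{Lemma}

\begin{proof}
We use induction on $n$. For $n=1$ all sides are $0$, so let $n\geqslant 2$. Inequality \eqref{eq:b1} is the sum of \eqref{eq:b2} and the case $s=1$ of Lemma~\ref{double-counting}, so it suffices to prove \eqref{eq:b2}.

Consider a triple $(X,Y,v)$, where $[n]=X\cup Y$ is a partition, $o\in X$ and $v\in Y$. Put $x=|X|$ and $y=|Y|$. The induction hypothesis gives two families of inequalities.
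\begin{itemize}
\item[(i)] For each tree $T_X$ on $X$, apply \eqref{eq:b2} on the vertex set $Y$ with root $v$ to the decreasing function $H\mapsto\varphi(T_X\cup H\cup\{ov\})$. Multiply the result by $n+x$.
\item[(ii)] For each tree $T_Y$ on $Y$, apply \eqref{eq:b1} on the vertex set $X$ with root $o$ to the decreasing function $H\mapsto\varphi(H\cup T_Y\cup\{ov\})$. Multiply the result by $y$.
\end{itemize}
We add up these inequalities over all triples and compute the coefficients.

A spanning tree $T$ appears on the right-hand side for exactly one triple for each neighbor $v$ of $o$ in $T$: the sets $X$ and $Y$ must be the components of $T-ov$. Since $x+y=n$, this triple contributes
$$(n+x)\binom y2+y\cdot\frac{x^2+x-2}{2}=y\cdot\frac{n^2-n-2}{2}.$$
The values of $y$ belonging to the neighbors of $o$ add up to $n-1$.

Now let $F\in\cF_{n,2}$, let $b=b(F)$, and let $C$ be the vertex set of the component avoiding $o$. Take a neighbor $v$ of $o$ in $F$. Let $I$ and $J$ be the vertex sets of the components of $o$ and $v$ in $F-ov$, and let $i=|I|$ and $j=|J|$, so $i+j=b$. For this $v$ the forest $F$ appears exactly twice on the left-hand side: in (i) with $(X,Y)=(I,J\cup C)$, and in (ii) with $(X,Y)=(I\cup C,J)$. The two coefficients add up to
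$$(n+i)j^2+j(n-j)i=nbj.$$
The values of $j$ belonging to the neighbors of $o$ add up to $b-1$. Therefore
$$\sum_{F\in\cF_{n,2}}n\,b(F)(b(F)-1)\varphi(F)\geqslant(n-1)\frac{n^2-n-2}{2}\sum_{T\in\cF_{n,1}}\varphi(T).$$
Add the case $s=1$ of Lemma~\ref{double-counting}. The coefficient on the left becomes $nb(b-1)+b(n-b)=(n-1)b^2$, and the coefficient on the right becomes $(n-1)\binom n2$. This proves \eqref{eq:b2}.
\end{proof}

\begin{Cor}\label{squares}
If $\varphi$ is decreasing on $\cF_{n,s}\cup\cF_{n,s+1}$, then
$$2s\sum_{F\in\cF_{n,s+1}}\sigma(F)\varphi(F)\geqslant\sum_{F\in\cF_{n,s}}\bigl(\sigma(F)+n-2s\bigr)\varphi(F).$$
\end{Cor}

\begin{proof}
For $s=1$ average \eqref{eq:b1} over the $n$ choices of the root. The sum of $b(F)$ over these choices is $\sigma(F)$, and a spanning tree has $\sigma(T)=n^2$.

For $s\geqslant2$ choose a nonempty set $V\subset[n]$ and a forest $F_0$ on $[n]\setminus V$ with $s-1$ components. Apply the case $s=1$ on the vertex set $V$ to $H\mapsto\varphi(F_0\cup H)$, and sum over all pairs $(V,F_0)$. A forest with component orders $b_1,\dots,b_{s+1}$ appears on the left once for each pair of components, with total coefficient
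$$2\sum_{i<j}(b_i^2+b_j^2)=2s\sigma(F).$$
A forest with component orders $b_1,\dots,b_s$ appears on the right once for each component, with total coefficient $\sum_i(b_i^2+b_i-2)=\sigma(F)+n-2s$.
\end{proof}

\section{Forests with few components and Theorem~\ref{few}}\label{few-sect}

Let $\varphi$ be decreasing on $\cF_{n,s}\cup\cF_{n,s+1}$. For $t\in\{s,s+1\}$ put
$$X_t=\sum_{F\in\cF_{n,t}}\varphi(F)\qquad\text{and}\qquad Y_t=\sum_{F\in\cF_{n,t}}\delta(F)\varphi(F).$$
By \eqref{eq:sigma}, Lemma~\ref{double-counting} and Corollary~\ref{squares} can be written as
\begin{align}
Y_{s+1}&\geqslant(n-s)X_s,\label{eq:I}\\
2sn^2X_{s+1}&\geqslant4sY_{s+1}-2Y_s+(n^2+n-2s)X_s.\label{eq:II}
\end{align}
It remains to bound $Y_s$ from above. This is where the induction hypothesis enters.

\begin{Lemma}\label{lift}
If $s\geqslant2$ and $P(n,s-1)$ holds, then $R_{n,s-1}Y_s\leqslant X_s+Y_{s+1}$.
\end{Lemma}

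\begin{proof}
Define $\psi$ on $\cF_{n,s-1}\cup\cF_{n,s}$ by
$$\psi(F)=\begin{cases}\sum_{e\in F}\varphi(F-e)&\text{if }F\in\cF_{n,s-1},\\[2pt]
\varphi(F)+\sum_{e\in F}\varphi(F-e)&\text{if }F\in\cF_{n,s}.\end{cases}$$
If $F\in\cF_{n,s}$ and $F+g\in\cF_{n,s-1}$, then
$$\psi(F+g)=\varphi(F)+\sum_{e\in F}\varphi(F+g-e)\leqslant\varphi(F)+\sum_{e\in F}\varphi(F-e)=\psi(F).$$
So $\psi$ is decreasing. Its sum over $\cF_{n,s-1}$ is $Y_s$ and its sum over $\cF_{n,s}$ is $X_s+Y_{s+1}$. Now apply $P(n,s-1)$.
\end{proof}

\begin{Lemma}\label{ratio-bound}
If $n\geqslant 2s$, then $2sR_{n,s}\geqslant1$.
\end{Lemma}

\begin{proof}
Put $f_{n,0}=0$. For $\varphi=1$ we have $Y_{s+1}=(n-s)f_{n,s}$ and $Y_s=(n-s+1)f_{n,s-1}$, and \eqref{eq:II} is an equality. Hence
$$2sn^2R_{n,s}=n^2+n-2s+4s(n-s)-2(n-s+1)\frac{f_{n,s-1}}{f_{n,s}}.$$
By induction on $s$ we may assume that $f_{n,s-1}/f_{n,s}\leqslant2(s-1)$, which is trivial for $s=1$. Then the right-hand side is at least $n^2+5(n-2s)+4>n^2$.
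\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
Let $\theta=f_{n,s-1}/f_{n,s}$. Then
$$Y_s\leqslant\theta(X_s+Y_{s+1})\qquad\text{and}\qquad\theta\leqslant2(s-1).$$
Indeed, for $s=1$ we have $Y_1=\theta=0$, and for $s\geqslant2$ these follow from Lemmas~\ref{lift} and \ref{ratio-bound}. In particular, $4s-2\theta\geqslant4$. So \eqref{eq:II} and \eqref{eq:I} give
\begin{align*}
2sn^2X_{s+1}&\geqslant(4s-2\theta)Y_{s+1}+(n^2+n-2s-2\theta)X_s\\
&\geqslant\bigl((4s-2\theta)(n-s)+n^2+n-2s-2\theta\bigr)X_s\\
&=2sn^2R_{n,s}X_s,
\end{align*}
where the last step is the identity in the proof of Lemma~\ref{ratio-bound}. If $X_{s+1}=R_{n,s}X_s$, then \eqref{eq:I} is an equality, and $\varphi$ is constant by Lemma~\ref{double-counting}.
\end{proof}

\section{Forests with many components and Theorem~\ref{many}}\label{many-sect}

In this section $s\geqslant2$ is fixed. We give weight $r$ to the edges at a root vertex $o$ and differentiate with respect to $r$. At $r=0$ the root is isolated, and the statement reduces to one about forests with one component fewer. The derivative is a sum over the edges at $o$, and contracting such an edge produces a smaller graph of the same type with weight $r+1$. For the induction to close we need a family of inequalities with one more parameter $\lambda$.

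\subsection{Complete graphs with a weighted root}

For an integer $k\geqslant0$ put $N=k+s-1$. Let $\cA_k$ and $\cB_k$ be the sets of forests on $\{o\}\cup[N]$ with $s$ and $s+1$ components, respectively. Their members have $k$ and $k-1$ edges. Let $d(F)$ be the degree of $o$ in $F$, and let $u(F)$ be the number of vertices outside the component of $o$. For a real $r\geqslant0$ and a function $\varphi$ on $\cA_k\cup\cB_k$ define, with $0^0=1$,
\begin{gather*}
A_{k,r}(\varphi)=\sum_{F\in\cA_k}r^{d(F)}\varphi(F),\qquad
B_{k,r}(\varphi)=s\sum_{F\in\cB_k}r^{d(F)}\varphi(F),\\
U_{k,r}(\varphi)=\sum_{F\in\cB_k}u(F)r^{d(F)}\varphi(F).
\end{gather*}
Put $\nu=N+r=k+s-1+r$, and let
$$a_t=[x^t]\left(1-\frac x2\right)^{s-1}e^{\nu x},\qquad c_t=a_t-a_{t-1}=[x^t](1-x)\left(1-\frac x2\right)^{s-1}e^{\nu x}.$$
These numbers vanish for $t<0$. Note that $\nu$, and hence both sequences, are unchanged when $(k,r)$ is replaced by $(k-1,r+1)$.

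\begin{Lemma}\label{counts}
With $\gamma=N!/(s-1)!$ we have
\begin{equation}\label{eq:counts}
A_{k,r}(1)=\gamma c_k,\qquad B_{k,r}(1)=\gamma\left(c_{k-1}-\frac{c_{k-2}}2\right),\qquad U_{k,r}(1)=\gamma c_{k-1}.
\end{equation}
The numbers $a_t$ and $c_t$ are positive for $0\leqslant t\leqslant k$. For all $t\geqslant0$ we have
\begin{equation}\label{eq:newton}
a_t^2\geqslant a_{t-1}a_{t+1},\qquad c_t^2\geqslant c_{t-1}c_{t+1},
\end{equation}
and
\begin{equation}\label{eq:rec}
2tc_t-\nu c_{t-1}=(k+r-1-t)a_{t-1}.
\end{equation}
\end{Lemma}

\begin{proof}
The exponential generating function $W=W(z)$ of rooted labelled trees satisfies $W=ze^W$, and that of unrooted trees is $W-W^2/2$. By Lagrange inversion,
$$[z^N]H(W)=[x^N]H(x)(1-x)e^{Nx}$$
for every power series $H$. For these facts see \cite{FS}. Deleting $o$ from its component leaves a set of rooted trees, each carrying a factor $r$. Therefore
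$$A_{k,r}(1)=\frac{N!}{(s-1)!}[z^N]\,e^{rW}\left(W-\frac{W^2}2\right)^{s-1}=\gamma c_k.$$
For $B_{k,r}(1)$ the series has an extra factor $W-W^2/2$, corresponding to a distinguished component avoiding $o$. For $U_{k,r}(1)$ it has an extra factor $W$, corresponding to such a component with a distinguished vertex. This proves \eqref{eq:counts}.

If $0\leqslant t\leqslant k$, then $c_t$ is a positive multiple of $A_{t,r+k-t}(1)$. The latter is positive, since $s\geqslant2$ implies that some member of $\cA_t$ has $o$ as an isolated vertex. Hence $a_t=c_0+\dots+c_t$ is positive as well.

By Newton's inequalities \cite{HLP}, the coefficients $p_t$ of a real polynomial with only real zeros satisfy $p_t^2\geqslant p_{t-1}p_{t+1}$, whatever the signs of the zeros are. Replacing $e^{\nu x}$ by $(1+\nu x/M)^M$ in the two generating functions and letting $M\to\infty$ gives \eqref{eq:newton}.

Finally, $g(x)=\sum_ta_tx^t$ satisfies $(2-x)g'(x)=(2\nu-s+1-\nu x)g(x)$. Comparing the coefficients of $x^{t-1}$ we get
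$$2ta_t=(2\nu-s+t)a_{t-1}-\nu a_{t-2}.$$
This is the same as $2tc_t-\nu c_{t-1}=(\nu-s-t)a_{t-1}$, which is \eqref{eq:rec}.
\end{proof}

\begin{Def}
For $k\geqslant1$, $r\geqslant0$ and $\lambda\in\mathbb R$ let
$$\Phi_{k,r,\lambda}(\varphi)=B_{k,r}(\varphi)-\beta_k(r,\lambda)U_{k,r}(\varphi)-\lambda A_{k,r}(\varphi),$$
where $\beta_k(r,\lambda)$ is the unique number for which $\Phi_{k,r,\lambda}(1)=0$. For $k\geqslant2$ let $\lambda^*=\lambda^*(k,r,\lambda)$ be the unique number with
$$\beta_{k-1}(r+1,\lambda^*)=\beta_k(r,\lambda).$$
We call the triple $(k,r,\lambda)$ \emph{admissible} if
$$k\geqslant1,\qquad 0\leqslant r\leqslant s+1-k,\qquad\lambda\geqslant\frac k{2s}.$$
\end{Def}

The numbers $\beta_k(r,\lambda)$ and $\lambda^*$ are well defined because $U_{k,r}(1)$ and $A_{k-1,r+1}(1)$ are positive. The condition $r\leqslant s+1-k$ means that $\nu\leqslant2s$.

\begin{Lemma}\label{invariant}
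Let $(k,r,\lambda)$ be admissible with $k\geqslant2$ and $r>0$. Then
$$\frac{k-1}{2s}\leqslant\lambda^*<\lambda.$$
In particular, $(k-1,r+1,\lambda^*)$ is admissible.
\end{Lemma}

\begin{proof}
Write $\beta=\beta_k(r,\lambda)$. By \eqref{eq:counts},
$$\lambda c_k=(1-\beta)c_{k-1}-\frac{c_{k-2}}2\qquad\text{and}\qquad\lambda^*c_{k-1}=(1-\beta)c_{k-2}-\frac{c_{k-3}}2.$$
Eliminating $\beta$ gives
\begin{equation}\label{eq:lambda-star}
\lambda^*=\frac{c_kc_{k-2}}{c_{k-1}^2}\,\lambda+\frac{w}{2\nu},\qquad\text{where}\qquad w=\nu\,\frac{c_{k-2}^2-c_{k-1}c_{k-3}}{c_{k-1}^2}.
\end{equation}
By Lemma~\ref{counts} we have $w\geqslant0$, and the coefficient of $\lambda$ lies in $[0,1]$. So both $\lambda^*$ and $\lambda-\lambda^*$ are nondecreasing in $\lambda$, and we may assume that $\lambda=k/(2s)$. We have to prove that
\begin{equation}\label{eq:goal}
0<4s(\lambda-\lambda^*)\leqslant2.
\end{equation}

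Put
$$y=\frac{c_{k-2}}{c_{k-1}}>0,\qquad q=\frac{a_{k-2}}{c_{k-1}}>0,\qquad\tau=y-q(1-y).$$
Then $a_{k-1}/c_{k-1}=1+q$ and $a_{k-3}/c_{k-1}=q-y$. Hence \eqref{eq:newton} gives
$$\tau=q^2-(1+q)(q-y)\geqslant0.$$
After division by $c_{k-1}$, the cases $t=k$, $k-1$ and $k-2$ of \eqref{eq:rec} read
\begin{align}
2k\frac{c_k}{c_{k-1}}&=\nu+(r-1)(1+q),\label{eq:r1}\\
\nu y&=2(k-1)-rq,\label{eq:r2}\\
\nu\frac{c_{k-3}}{c_{k-1}}&=2(k-2)y-(r+1)(q-y).\label{eq:r3}
\end{align}
By \eqref{eq:r2} and \eqref{eq:r3},
\begin{equation}\label{eq:w}
w=y(2k-2-rq)-2(k-2)y+(r+1)(q-y)=y+q-r\tau.
\end{equation}
Using \eqref{eq:r1}, \eqref{eq:r2}, \eqref{eq:w} and $y(1+q)=q+\tau$, we also get
$$2k\frac{c_kc_{k-2}}{c_{k-1}^2}=\nu y+(r-1)(q+\tau)=2k-2-q+(r-1)\tau=2k-(w+2-y+\tau).$$
Let $\kappa=\nu/(2s)\leqslant1$. Substituting the last identity and $\lambda=k/(2s)$ into \eqref{eq:lambda-star} yields
\begin{equation}\label{eq:mu}
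4s(\lambda-\lambda^*)=2-y+\tau-\frac{1-\kappa}{\kappa}\,w.
\end{equation}

By \eqref{eq:r2} we have
$$\nu y<2(k-1)\leqslant2(\nu-s)\leqslant\frac{\nu^2}{2s},$$
so $y<\kappa\leqslant1$. Hence the right-hand side of \eqref{eq:mu} is at most $2-y+\tau=2-q(1-y)\leqslant2$. On the other hand, $\tau\geqslant0$ gives $q(1-y)\leqslant y$, and with \eqref{eq:w} it gives $w\leqslant y+q$. Thus
$$(1-\kappa)w\leqslant(1-y)(y+q)\leqslant y(2-y)<\kappa(2-y),$$
and the right-hand side of \eqref{eq:mu} is positive. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Differentiating in the weight of the root}

\begin{Prop}\label{weighted}
Suppose that $P(N,s-1)$ holds for all $N\geqslant s$. Let $(k,r_0,\lambda)$ be admissible, and let $\varphi$ be decreasing on $\cA_k\cup\cB_k$. Then
$$\Phi_{k,r_0,\lambda}(\varphi)\geqslant0.$$
If equality holds and $r_0>0$, then $\varphi(F-e)=\varphi(F)$ for every $F\in\cA_k$ and every edge $e\in F$ incident to $o$.
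\end{Prop}

\begin{proof}
We use induction on $k$. If $k=1$, then $\cB_k$ consists of the empty forest. Since $\Phi_{1,r_0,\lambda}(1)=0$, we have
$$\Phi_{1,r_0,\lambda}(\varphi)=\lambda\sum_{F\in\cA_1}r_0^{d(F)}\bigl(\varphi(\varnothing)-\varphi(F)\bigr),$$
and both claims follow.

Let $k\geqslant2$. For $0\leqslant r\leqslant r_0$ the triple $(k,r,\lambda)$ is admissible. Write $\beta(r)=\beta_k(r,\lambda)$. This is a rational function of $r$ whose denominator $U_{k,r}(1)$ is positive on $[0,r_0]$.

At $r=0$ only the forests in which $o$ is isolated contribute. We identify them with forests on $[N]$; they all have $u(F)=N$. The condition $\Phi_{k,0,\lambda}(1)=0$ says that $s-\beta(0)N=\lambda/R_{N,s-1}$. So $P(N,s-1)$ gives
\begin{equation}\label{eq:at-zero}
\Phi_{k,0,\lambda}(\varphi)=\frac{\lambda}{R_{N,s-1}}\sum_{F\in\cF_{N,s}}\varphi(F)-\lambda\sum_{F\in\cF_{N,s-1}}\varphi(F)\geqslant0.
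\end{equation}

Now fix $0<r\leqslant r_0$ and $z\in[N]$. Contracting the edge $oz$ maps the forests that contain $oz$ to the forests on $\{o\}\cup([N]\setminus\{z\})$. It preserves the number of components and the value of $u$. The preimages of a forest $H$ are obtained by deciding, for each edge $ov$ of $H$, whether to keep it or to replace it by $zv$, and then adding $oz$. Define
$$\varphi_z(H)=\frac{1}{(r+1)^{d(H)}}\sum_{F\text{ a preimage of }H}r^{d(F)-1}\varphi(F).$$
This is the expected value of $\varphi(F)$ when each edge $ov$ is kept independently with probability $r/(r+1)$. Using the same random decisions for $H$ and for $H-e$, we see that $\varphi_z$ is decreasing. Since the derivative of $r^{d(F)}$ is the sum of $r^{d(F)-1}$ over the edges $oz\in F$, we have
$$\frac{d}{dr}A_{k,r}(\varphi)=\sum_{z\in[N]}A_{k-1,r+1}(\varphi_z),$$
and the same holds for $B$ and $U$. With $\lambda^*=\lambda^*(k,r,\lambda)$ it follows that
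\begin{equation}\label{eq:derivative}
\frac{d}{dr}\Phi_{k,r,\lambda}(\varphi)=\sum_{z\in[N]}\Phi_{k-1,r+1,\lambda^*}(\varphi_z)-(\lambda-\lambda^*)\frac{d}{dr}A_{k,r}(\varphi)-\beta'(r)U_{k,r}(\varphi).
\end{equation}

A forest $H\in\cB_k$ can be written as $F-oz$ with $oz\in F\in\cA_k$ in exactly $u(H)$ ways. Hence
$$D_r(\varphi):=U_{k,r}(\varphi)-\frac{d}{dr}A_{k,r}(\varphi)=\sum_{F\in\cA_k}\ \sum_{z:\,oz\in F}r^{d(F)-1}\bigl(\varphi(F-oz)-\varphi(F)\bigr)\geqslant0,$$
and $D_r(1)=0$. For the constant function $1$, identity \eqref{eq:derivative} becomes
$$0=-\bigl(\lambda-\lambda^*+\beta'(r)\bigr)U_{k,r}(1).$$
So $\beta'(r)=\lambda^*-\lambda$, and \eqref{eq:derivative} simplifies to
$$\frac{d}{dr}\Phi_{k,r,\lambda}(\varphi)=\sum_{z\in[N]}\Phi_{k-1,r+1,\lambda^*}(\varphi_z)+(\lambda-\lambda^*)D_r(\varphi).$$
By Lemma~\ref{invariant} we have $\lambda-\lambda^*>0$, and the induction hypothesis applies to each term of the sum. Thus the derivative is nonnegative on $(0,r_0]$. Together with \eqref{eq:at-zero} this gives $\Phi_{k,r_0,\lambda}(\varphi)\geqslant0$.

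If $\varphi(F-oz)>\varphi(F)$ for some $oz\in F\in\cA_k$, then $D_r(\varphi)>0$ for all $r>0$. In this case the derivative is positive on $(0,r_0]$, so the inequality is strict when $r_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Let $k=n-s$, so $1\leqslant k\leqslant s$. Choose any vertex of $K_n$ as the root $o$. Then $\cA_k=\cF_{n,s}$ and $\cB_k=\cF_{n,s+1}$. Let $\lambda=sR_{n,s}$. Then $\beta_k(1,\lambda)=0$, and so
$$\Phi_{k,1,\lambda}(\varphi)=s\Biggl(\sum_{F\in\cF_{n,s+1}}\varphi(F)-R_{n,s}\sum_{F\in\cF_{n,s}}\varphi(F)\Biggr).$$
By double counting, $kf_{n,s}=\sum_{F\in\cF_{n,s+1}}\delta(F)\leqslant\frac{n^2}2f_{n,s+1}$. As $n\leqslant2s$, this gives
$$\lambda\geqslant\frac{2sk}{n^2}\geqslant\frac k{2s}.$$
Hence $(k,1,\lambda)$ is admissible, and Proposition~\ref{weighted} gives the inequality in $P(n,s)$.

Suppose that equality holds. Since the root was arbitrary, Proposition~\ref{weighted} shows that $\varphi(F-e)=\varphi(F)$ for all $F\in\cF_{n,s}$ and all $e\in F$. Then Lemma~\ref{double-counting} holds with equality, so $\varphi$ is constant.
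\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{graphs} and \ref{coupling}}\label{final-sect}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{few}, $P(n,1)$ holds for all $n\geqslant2$. Let $s\geqslant2$, and suppose that $P(N,s-1)$ holds for all $N\geqslant s$. Then $P(n,s)$ follows from Theorem~\ref{few} if $n\geqslant2s$, and from Theorem~\ref{many} if $s<n\leqslant2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Let $V(G)=[n]$ and $1\leqslant s\leqslant n-1$. Put $\varphi(F)=1$ if $F\subseteq E(G)$, and $\varphi(F)=0$ otherwise. This function is decreasing. It takes the value $1$ on $\cF_{n,s}$ because $G$ is connected. It also takes the value $0$, because an edge missing from $G$ lies in some member of $\cF_{n,s}$. So Theorem~\ref{main} gives $F_{s+1}(G)/f_{n,s+1}>F_s(G)/f_{n,s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coupling}]
If $\cS\subseteq\cF_{n,s}$, then the indicator function of $\cS\cup N(\cS)$ is decreasing. If $\cS\subseteq\cF_{n,s+1}$, then its negative is decreasing. In both cases Theorem~\ref{main} gives the normalized matching inequality for $\cS$.

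We use Strassen's theorem \cite{Strassen}: if two random elements $\mathbf X,\mathbf Y$ of a finite poset satisfy $\mathbb E\varphi(\mathbf X)\geqslant\mathbb E\varphi(\mathbf Y)$ for all order-reversing real functions $\varphi$, then they can be coupled so that $\mathbf X\leqslant\mathbf Y$. By Theorem~\ref{main} there is therefore a coupling with $\mathbf F(n,m)\subset\mathbf F(n,m+1)$ for each $0\leqslant m\leqslant n-2$. Taking these couplings as the successive steps of a Markov chain gives the required joint coupling.

Finally, conditioned on having $m$ edges, $\mathbf F_p(n)$ is distributed as $\mathbf F(n,m)$. The probability that it has $m$ edges is proportional to $f_{n,n-m}(p/(1-p))^m$. For $p<p'$ the likelihood ratio of the distribution at $p'$ to the one at $p$ is increasing in $m$. So the number of edges is stochastically increasing in $p$, and the last claim follows from the joint coupling.
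\end{proof}

\section{Miscellaneous remarks}\label{remarks-sect}

\subsection{The LYM inequality}
Kleitman \cite{Kleitman} showed that for a graded poset the normalized matching property of all pairs of consecutive levels is equivalent to the LYM inequality. So Theorem~\ref{coupling} also proves the following form of Conjecture~\ref{conj}(c), pointed out in \cite{BC}. If $\cS$ is a family of forests on $[n]$, none of which contains another, then
$$\sum_{s=1}^n\frac{|\cS\cap\cF_{n,s}|}{f_{n,s}}\leqslant1.$$

\subsection{Non-monotonicity after conditioning}
It is observed in \cite{BC} that the LYM inequality can fail for the forests of a subgraph of $K_n$. Theorem~\ref{main} can also fail after contracting just two edges. Let $S$ be a forest on $[n]$ with component orders $b_1,\dots,b_\ell$, where $\ell\geqslant4$. Let $\rho(S)$ be the number of two-component forests containing $S$, divided by the number of spanning trees containing $S$. The two homogeneous parts of highest degree in the weighted forest formula of \cite[Lemma 4.2]{BC} give
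$$\rho(S)=\frac1n\sum_{i=1}^{\ell}\frac1{b_i}-\frac{(\ell-2)(\ell-3)}{2n^2}.$$
Consequently,
$$\rho(\{12,23,34\})-\rho(\{12,34\})=\frac{n-20}{4n^2}.$$
So for $n\geqslant21$, given that the edges $12$ and $34$ are present, the edge $23$ is more likely to belong to a uniform two-component forest than to a uniform spanning tree. Hence Theorem~\ref{main} cannot be proved by extending its statement to all contractions of $K_n$. The induction in Section~\ref{many-sect} avoids this example, since the edges contracted there always form a single tree.

\end{document}
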